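\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\comi}[1]{\langle#1\rangle}
\newcommand{\normm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

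\begin{document}

\title[Lifespan for hyperbolic Prandtl equations]{Almost global Gevrey solutions of the quasi-linear hyperbolic Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yang and Zhang established local well-posedness of the quasi-linear hyperbolic Prandtl system for data that are of Gevrey class $3/2$ in the tangential variable and analytic in the normal one. We construct solutions, in any dimension, for data of Gevrey class $\sigma\le3$ in all variables, and we estimate their lifespan. For data of size $\eps$ with bounded support in the normal variable, it is at least $\exp(\delta\eps^{-1/\sigma})$ if $1<\sigma\le2$ and at least $\delta\eps^{-1/(\sigma-2)}$ if $2<\sigma\le3$. When $\sigma\le3/2$, polynomial decay can replace the support condition. Global existence fails: there are arbitrarily small data with lifespan $\exp(\eps^{-1+o(1)})$.
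\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lifespan of solutions to the quasi-linear hyperbolic Prandtl system with zero outer flow in $\R^d_+=\{(x,y);\ x\in\R^{d-1},\ y>0\}$, $d\ge2$:
\begin{equation}\label{hp}
\left\{
\begin{aligned}
&(\partial_t+1)\big(\partial_tu+(u\cdot\nabla)u+v\partial_yu\big)-\partial_y^2u=0,\\
&\nabla\cdot u+\partial_yv=0,\\
&u|_{y=0}=0,\quad v|_{y=0}=0,\quad u|_{y\to+\infty}=0,\\
&u|_{t=0}=u_0,\quad\partial_tu|_{t=0}=u_1.
\end{aligned}\right.
\end{equation}
Here $\nabla=\partial_x$, and $u\in\R^{d-1}$ and $v\in\R$ are the tangential and normal velocities. The system describes the boundary layer of a fluid whose stress obeys Cattaneo's law. The relaxation time $\eta>0$ has been normalized by the substitution $u\mapsto\eta u(\eta t,x,\sqrt\eta y)$.

For the classical Prandtl equations, where $\eta=0$, local well-posedness without structural assumptions holds in Gevrey class $2$ by Dietert--G\'erard-Varet \cite{DG} and Li--Masmoudi--Yang \cite{LMY}. This index matches the instability found by G\'erard-Varet--Dormy \cite{GD}. Small solutions live for a long time. Zhang--Zhang \cite{ZZ} obtained a polynomial lifespan for tangentially analytic data of size $\eps$, and Ignatova--Vicol \cite{IV} reached $\exp(\eps^{-1}/\log\eps^{-1})$. Pan--Xu \cite{PX} obtained every power of $\eps^{-1}$ for Gevrey $2$ data in three dimensions. The global results \cite{PZ1,WWZ} are set in a class of flows with $\int_0^\infty u\,dy=0$, a constraint that is not imposed here. Finite time blow-up was shown by E--Engquist \cite{EE} and Kukavica--Vicol--Wang \cite{KVW}.

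Less is known in the hyperbolic case. If the term $\partial_t((u\cdot\nabla)u+v\partial_yu)$ is dropped, the resulting semi-linear model is locally well-posed in Gevrey class $2$ (Li--Xu \cite{LX}), and its hydrostatic analogue in a strip has global small solutions (Paicu--Zhang \cite{PZ2}). For the linearization of the full equation at a stationary shear profile, De Anna--Kortum--Scrobogna proved well-posedness in Gevrey class $3$ on a strip \cite{DKS1}, and exhibited a growth rate equal to the cube root of the frequency \cite{DKS2}. The work closest to the present one is that of Li--Yang--Zhang \cite{LYZ}. Their main theorem states that \eqref{hp}, with $d=2,3$, is locally well-posed in a space $G^{3/2,1}_{\rho,\ell}$ of functions that are of Gevrey class $3/2$ in $x$ and analytic in $y$. We know of no earlier long-time result for \eqref{hp}.

\medskip
\noindent\textbf{Notations.} We write $\comi y=(1+y^2)^{1/2}$ and $\nu_+=\max(\nu,0)$. The subscripts $t,y,r$ denote derivatives.

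\begin{definition}
Let $\sigma>1$, $\ell>1$ and $\rho>0$. The space $G^\sigma_{\rho,\ell}$ consists of the smooth functions $h$ on $\overline{\R^d_+}$ such that
\[
\norm h_{G^\sigma_{\rho,\ell}}=\sup_\alpha\frac{\rho^{|\alpha|}}{|\alpha|!^\sigma}\norm{\comi y^\ell\partial^\alpha h}_{L^\infty}<\infty .
\]
We put $G^\sigma_\ell=\bigcup_\rho G^\sigma_{\rho,\ell}$. For functions of $(t,x,y)$ we use the same notation, with time derivatives included in $\partial^\alpha$. The data $(u_0,u_1)$ are \emph{compatible} if all the functions $\partial_t^ju|_{t=0}$, $j\ge0$, computed formally from \eqref{hp}, vanish at $y=0$.
\end{definition}

For instance, data that vanish near $y=0$ are compatible. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1<\sigma\le3$, $\ell>1$ and $\rho_0>0$, and let $u_0,u_1\in G^\sigma_{\rho_0,\ell}$ be compatible.

\textup{(i)} Problem \eqref{hp} has a solution of class $G^\sigma_\ell$ on $[0,T]$ for some $T>0$. On any interval $[0,T]$ there is at most one such solution.

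\textup{(ii)} Suppose in addition that
\[
\text{\textup{(a)}}\ \ \sigma\le3/2\ \text{ and }\ \ell>2,\qquad\text{or}\qquad\text{\textup{(b)}}\ \ u_0=u_1=0\ \text{ for }\ y\ge R.
\]
There are $\eps_0,\delta,C>0$, depending only on $d,\sigma,\ell,\rho_0$ and, in case \textup{(b)}, on $R$, with the following property. If $\norm{u_0}_{G^\sigma_{\rho_0,\ell}}+\norm{u_1}_{G^\sigma_{\rho_0,\ell}}\le\eps\le\eps_0$, then the solution exists on $[0,T_\eps]$, where
\[
T_\eps=\begin{cases}\exp(\delta\eps^{-1/\sigma}),&1<\sigma\le2,\\ \delta\,\eps^{-1/(\sigma-2)},&2<\sigma\le3.\end{cases}
\]
On this interval $|\partial_t^i\nabla^\beta\partial_y^lu|\le C\eps(1+t)^{-1-i-l/2}$ for $2i+|\beta|+l\le3$.
\end{theorem}

One cannot replace $T_\eps$ by $+\infty$.

\begin{theorem}\label{thm:blow}
Let $d=2$, and let $u_0,u_1\in C_c^\infty(\R^2_+)$ be odd in $x$, with
\[
\mathfrak m=-\int_0^\infty y\,\partial_x(u_0+u_1)(0,y)\,dy>0.
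\]
Let $u$ be a smooth solution on $[0,T]$ with data $(\eps u_0,\eps u_1)$, which is odd in $x$ and has bounded derivatives up to order three. If $\eps>0$ is small, then $T\le\exp(C/\eps)$, where $C$ depends only on $u_0,u_1$.
\end{theorem}

By uniqueness, Gevrey solutions with odd data are odd. Letting $\sigma\to1$ in Theorem \ref{thm:main}, we therefore find the exponent of the lifespan.

\begin{corollary}
Suppose that the data in Theorem \ref{thm:blow} belong to $G^\sigma_2$ for every $\sigma>1$. Then the lifespan $T^*_\eps$ of the $G^3_2$ solution with data $(\eps u_0,\eps u_1)$ satisfies $T_\eps^*=\exp(\eps^{-1+o(1)})$ as $\eps\to0$.
\end{corollary}

Such data exist by the Denjoy--Carleman theorem. Since no decay in $x$ is required, they provide examples in every dimension.

\begin{remark}
By the Sobolev and Cauchy--Schwarz inequalities, the space $G^{3/2,1}_{\rho,\ell}$ of \cite{LYZ}, where $\ell\ge2$, embeds in $G^{3/2}_{\rho',\ell-1/2}$ for some $\rho'>0$. Thus (i) applies to all compatible data in that space, and for $\ell>5/2$ part (ii) gives them the lifespan $\exp(\delta\eps^{-2/3})$ when they are small. We make no claim about the persistence of analyticity in $y$. We do not prove that $T_\eps$ is optimal for a fixed $\sigma$, and we do not know whether the support condition is needed for $\sigma>3/2$.
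\end{remark}

The obstacle to long-time existence that is specific to \eqref{hp} is the following. The normal velocity does not vanish as $y\to\infty$, and it decays only like $\eps t^{-1/2}$. It enters the characteristic speeds $v/2\pm\sqrt{1+v^2/4}$. Wave fronts are therefore bent by an amount $\eps\sqrt t$, which converts normal frequencies into much larger tangential ones. In case (a) we absorb this loss by a weight that stops decreasing once the damping has acted. In case (b) we avoid it by using vector fields adapted to the outgoing front.

Several ingredients come from earlier work. The auxiliary functions are variants of those in \cite{DG,LMY,LYZ}. The gain obtained by defining them through the full hyperbolic operator was found in \cite{DKS1} for stationary shear profiles. To treat general flows we also let the Gevrey radius depend on $y$. Scaling vector fields and the correction of an approximate solution are classical tools for the lifespan of nonlinear waves, see \cite{H}. The correction is made by Newton's method in a scale of spaces, as in \cite{N}. Theorem \ref{thm:blow} combines the restriction to the axis from \cite{EE}, a weighted integral in the spirit of \cite{KVW}, and the logarithmic averaging of test functions of Ikeda--Sobajima \cite{IS}.

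Section \ref{sec:apriori} states the \emph{a priori} estimate for the linearized system, and Sections \ref{sec:tan} and \ref{sec:proof} prove it. Section \ref{sec:app} constructs approximate solutions, and Section \ref{sec:main} proves the two theorems. Some technical estimates are left to the Appendix.

\section{The \emph{a priori} estimate}\label{sec:apriori}

We translate time so that $t\in[1,T]$, and put
\begin{gather*}
z=\frac y{\sqrt t},\qquad M=\partial_t+1,\qquad M^{-1}g=\int_1^te^{t'-t}g(t')\,dt',\qquad v[w]=-\int_0^y\nabla\cdot w\,dy',\\
\cB(u,w)=u\cdot\nabla w+v[u]w_y,\qquad\cP(u)=M\big(u_t+\cB(u,u)\big)-u_{yy}.
\end{gather*}
Given a smooth $u$ with $u|_{y=0}=0$, let $v=v[u]$ and
\[
D=\partial_t+u\cdot\nabla+v\partial_y,\qquad L=D-M^{-1}\partial_y^2,\qquad\cL_uw=Lw+w\cdot\nabla u+v[w]u_y.
\]
Then
\begin{equation}\label{taylor}
\cP(u+w)=\cP(u)+M\big(\cL_uw+\cB(w,w)\big).
\end{equation}

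\subsection{Auxiliary functions}
We shall look for $w$ in the form $w=\lambda+fu_y$, where $f=\int_0^y\cU\,dy'$ and $\pi=M^{-1}\cU_y$ vanishes at $y=0$. Set
\begin{equation}\label{R12}
\begin{aligned}
\cR_1&=-\lambda\cdot\nabla u-f(Du_y+u_y\cdot\nabla u)+M^{-1}(2u_{yy}\cU+u_{yyy}f-u_{ty}\pi),\\
\cR_2&=\nabla\cdot\lambda+\cU\,\nabla\cdot u+f\,\nabla\cdot u_y.
\end{aligned}
\end{equation}
We have the identities
\begin{equation}\label{ident}
Lf+v[w]=\int_0^y(L\cU-\cR_2)\,dy',\qquad\cL_uw=L\lambda-\cR_1+u_y\big(Lf+v[w]\big).
\end{equation}
The first follows from $Lf|_{y=0}=0$ and $\partial_yLf=L\cU+u_y\cdot\nabla f-\cU\,\nabla\cdot u$. For the second, use $M(u_y\pi)=u_y\cU_y+u_{ty}\pi$ to get
\[
L(fu_y)=u_yLf+fDu_y+M^{-1}(u_{ty}\pi-2u_{yy}\cU-u_{yyy}f).
\]

\subsection{Vector fields}
Let $0<\eps\le1$, and fix a constant $C_0$. We use coordinates $(t,x,r)$ with $y=\Phi(t,x,r)$ and $J=\Phi_r$, and commuting vector fields $Z=(Z_0,X)$ tangent to the boundary. Derivatives of $\Phi$ are always taken in the variables $(t,x,r)$. On other functions, $\partial_t$ and $\nabla$ are taken at fixed $y$. There are two choices.

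\smallskip
\noindent\emph{The flat frame.} This is used only if $T\le2$ or $\sigma\le3/2$. We take
\[
\Phi=r,\qquad Z=(\partial_t,\nabla),\qquad\Omega=[1,T]\times\overline{\R^d_+},\qquad a=\eps^{1/\sigma},\qquad\iota=0.
\]

\noindent\emph{The conic frame.} Here $\eps$ is small. Fix a function $0\le\chi\le1$ of Gevrey class $\sigma$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[\frac34,\infty)$. We are given a function $V(t,x)$ that vanishes for $t\le8$ and satisfies
\begin{equation}\label{V}
|(t\partial_t)^i\nabla^\beta V|\le C_0^{1+i+|\beta|}(i+|\beta|)!^\sigma\,\eps t^{-1/2}.
\end{equation}
Put
\[
c=\frac V2+\sqrt{1+\frac{V^2}4},\qquad\psi=\int_1^t(c-1)\,dt',\qquad\Phi=rt+\chi(r)\psi .
\]
Note that $c-1/c=V$. Let $Z_0$ and $X$ be $t\partial_t$ and $\partial_x$ at fixed $r$, so that
\begin{equation}\label{fields}
\partial_t=t^{-1}Z_0-\Phi_t\partial_y,\qquad\nabla=X-(\nabla\Phi)\partial_y,\qquad\partial_y=J^{-1}\partial_r.
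\end{equation}
With $\eps_1=\eps^{(1-1/\sigma)/2}$, we take
\[
\Omega=\{1\le t\le T,\ r\ge0,\ t(1-r)\ge1+t^{-1/2}\},\qquad a=\eps^{1/\sigma}t^{(1-2/\sigma)_+}+\eps_1t^{-1/2},\qquad\iota=3.
\]
The outer edge of $\Omega$ is the surface $y=t+\psi-1-t^{-1/2}$. Since $r\ge1/2$ implies $z^2\ge t/4$, we have
\begin{equation}\label{1-r}
(1-r)^{-1}\le\min(t,4\comi z^2)\quad\text{on }\Omega .
\end{equation}

In either frame, a function is \emph{causal} if it is smooth on $[1,T]\times\overline{\R^d_+}$, is supported in $\Omega$, and vanishes to infinite order at $t=1$.

\subsection{Norms}
Let $\mu$ be large and $\rho_1$ small, and assume
\begin{equation}\label{time}
a\le1\ \text{ on }[1,T],\qquad\mu\int_1^Ta(t)\frac{dt}t\le1.
\end{equation}
For $\frac12\le s\le1$ define the radius
\[
\rho=s\rho_1\exp\Big(-\mu\int_1^ta(t')\frac{dt'}{t'}-\frac{a(t)}t\,\mathfrak h(z)\Big),\qquad\mathfrak h(z)=\int_0^z\comi{z'}^{-\ell}dz'.
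\]
It decreases in $y$, and it is bounded below by a positive constant depending only on $\rho_1$ and $\ell$. For a multi-index $\alpha=(\alpha_0,\alpha')$ we always write $m=|\alpha|$. Put
\[
\Lambda=1+ma,\qquad K=1+\frac\Lambda t,\qquad\kappa_m=\begin{cases}\min(t,\Lambda)^{-1/2}&\text{(flat)},\\1&\text{(conic)},\end{cases}\qquad k=\frac{(1+m)^\sigma}{\kappa_m},
\]
and
\[
N_\alpha=\frac{\rho^m\kappa_m^{|\alpha'|}}{\alpha!\,m!^{\sigma-1}},\qquad w_\alpha=N_\alpha Z^\alpha w.
\]
The quantity $k$ is the cost of one derivative, while $\Lambda$ and $K$ will be the gains. All restrictions on $\sigma$ come from the inequality
\begin{equation}\label{key}
\eps k\le3\Lambda^2K.
\end{equation}
To check it, note that $a(1+m)\le\Lambda$. In the flat frame this gives $\eps k\le\Lambda^\sigma\min(t,\Lambda)^{1/2}$, and either $\sigma\le3/2$, or $t\le2$ and $\sigma\le3$. In the conic frame it gives $\eps k\le\Lambda^\sigma t^{-(\sigma-2)_+}\le\Lambda^2(\Lambda/t)^{(\sigma-2)_+}$.

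Up to the end of Section \ref{sec:aux}, constants $C$ depend only on $d,\sigma,\ell,C_0,\rho_1$, and not on $\eps,T,\mu,s$. A \emph{weight} is a family $\Theta=\Theta_m(t,y)>0$ of locally Lipschitz functions such that
\[
t|\partial_t\log\Theta_m|+\sqrt t\,|\partial_y\log\Theta_m|\le C,\qquad\Theta_m\le(1+|m-m'|)^{20}\Theta_{m'}.
\]
Since $|ta'|\le a\le1$, all the products of powers of $t,\comi z,\Lambda,K,k$ used below are weights. So is $e^{-|y-y_0|/\sqrt T}$.

\begin{definition}
We set
\begin{align*}
[b]&=\sum_\alpha(1+m)^{30}|b_\alpha|\quad\text{(a function on $\Omega$)},\qquad\normm w_{s,n}=\sum_{l\le n}\sup_\Omega\,\comi y^\ell[\partial_r^lw],\\
\norm w_\Theta^2&=\sup_{x_0}\sum_\alpha\int_\Omega e^{-2|x-x_0|}t^{-2\mu}\Theta_m^2|w_\alpha|^2\,dt\,dx\,dy,\\
\cH_s(u)&=\max_{2i+|\beta|+l\le3}\sup_\Omega\frac{t^{1+i+l/2}\comi z^{\ell+\iota}}\eps[\partial_t^i\nabla^\beta\partial_y^lu]+\sup_\Omega\frac{t^{1/2}[v-V]}{\eps_1(1-r)}.
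\end{align*}
The last term is present only in the conic frame. We write $b=\cO(\omega)$ if $[b]\le C\omega$ on $\Omega$.
\end{definition}

\begin{theorem}[\emph{A priori} estimate]\label{thm:lin}
Given $C_0$, let $\rho_1$ be small enough and, in the conic frame, let $\eps$ be small enough. There are $\mu$ and $C_*$, independent of $\eps$ and $T$, with the following property. Assume \eqref{time} and $\frac12\le s'<s\le1$. Let $u$ be smooth and supported in $\Omega$, with $u|_{y=0}=0$ and $\cH_s(u)\le C_0+1$. Then for every causal $g$ with $\normm g_{s,2}<\infty$ there is a causal $w$ such that $\cL_uw=g$, $w|_{y=0}=0$ and
\begin{equation}\label{linest}
\normm w_{s',3}\le\Big(\frac{2T}{s-s'}\Big)^{C_*}\normm g_{s,2}.
\end{equation}
Moreover, in the flat frame with $T\le2$, a causal $w$ with $\cL_uw=0$, $w|_{y=0}=0$ and $\normm w_{s,3}<\infty$ is zero.
\end{theorem}

The hypotheses of this theorem are in force until the end of Section \ref{sec:proof}. We record some elementary facts. As $\kappa_m$ is nonincreasing in $m$, we have $\binom\alpha\beta N_\alpha\le N_\beta N_{\alpha-\beta}$. As $\kappa_m/\kappa_{m+1}\le1+\frac1{m+1}$, we also have $N_\alpha\le CkN_{\alpha+e_i}$. Leibniz's formula and Young's inequality for discrete convolution give $[bb']\le[b][b']$ and
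\begin{equation}\label{prod}
\norm{bw}_\Theta\le C\norm w_{\omega\Theta}\ \text{ if }b=\cO(\omega),\qquad\norm{Zw}_{\Theta/k}\le C\norm w_\Theta .
\end{equation}
Let $0<\beta\le\alpha$ and $\gamma=\alpha-\beta+e_i$. Since $\binom m{|\beta|}\ge|\gamma|$, we have $\binom\alpha\beta N_\alpha\le\rho^{-1}|\gamma|\varkappa N_\beta N_\gamma$, where $\varkappa=\kappa_m^{|\alpha'|}\kappa_{|\beta|}^{-|\beta'|}\kappa_{|\gamma|}^{-|\gamma'|}$. Hence
\begin{equation}\label{comm}
N_\alpha\big|[Z^\alpha,b]Z_iw\big|\le Cm\sum_{0<\beta\le\alpha}\varkappa\,|b_\beta|\,|w_\gamma|.
\end{equation}
Only indices with $|\gamma|\le m$ occur here.

In the conic frame, \eqref{V} and $\psi/t=\int_0^1(c-1)(\xi t,x)\,d\xi$ show that $c-1$, $\psi/t$ and their $Z$-derivatives of any fixed order are $\cO(\eps t^{-1/2})$. In particular $J/t=1+\cO(\eps t^{-1/2})$. In both frames $[J]\le CJ$, and
\begin{equation}\label{prim}
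\partial_yZ^\alpha f=J^{-1}Z^\alpha(Jf_y).
\end{equation}
Since $N_\alpha$ decreases in $y$, it follows that $[f]\le C\int_0^y[f_y]\,dy'$ if $f|_{y=0}=0$. Consequently
\begin{equation}\label{vbound}
v=\cO(\eps t^{-1/2}),\qquad v_t=\cO(\eps t^{-3/2}),\qquad Du_y+u_y\cdot\nabla u=\cO(\eps t^{-5/2}\comi z^{-\ell-\iota}).
\end{equation}

\section{Tangential derivatives}\label{sec:tan}

This section treats the operator $L$. It acts on each component separately, so we may take $w$ scalar. With $\tau=M^{-1}w_y$, the equation $Lw=g$ is the symmetric hyperbolic system
\begin{equation}\label{sym}
Dw-\tau_y=g,\qquad M\tau-w_y=0.
\end{equation}

\subsection{Normal derivatives}
We first express normal derivatives by tangential ones. In the flat frame,
\begin{equation}\label{normalflat}
w_y=M\tau,\qquad\tau_y=w_t+u\cdot\nabla w+vM\tau-g.
\end{equation}
In the conic frame the matrix in front of $\partial_r$ degenerates as $r\to1$. The next lemma shows that the degeneracy is carried by a factor that commutes with $Z$.

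\begin{lemma}\label{lem:conic}
In the conic frame put $W=(w,q)=(w,c\tau)$, $\Pi_1=\operatorname{diag}(1,0)$, $\Pi_2=\operatorname{diag}(0,1)$ and
\[
\cT=Z_0+t\Pi_1\,u\cdot X+\Big(t-\frac{Z_0c}c\Big)\Pi_2,\qquad A_0=\begin{pmatrix}r&1\\1&r\end{pmatrix}.
\]
There is a matrix $Q$ with $Q^{\pm1}=I+\cO(\eps_1t^{-1/2})$ such that, for all smooth $w$ and $\tau$,
\begin{equation}\label{conicsys}
t\big(Dw-\tau_y,\ c(M\tau-w_y)\big)=\cT W-QA_0\partial_rW.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{fields}, the left-hand side equals $\cT W-A\partial_rW$ with
\[
A=\frac tJ\begin{pmatrix}\Phi_t+u\cdot\nabla\Phi-v&1/c\\c&\Phi_t\end{pmatrix},\qquad\Phi_t=r+\chi(r)(c-1).
\]
Thus $A-A_0=\cO(\eps t^{-1/2})$. The vectors $(1,\pm1)$ are eigenvectors of $A_0$ with eigenvalues $r\pm1$. Since $c-1/c=V$,
\[
A\binom1{-1}=\frac tJ(\Phi_t-c)\binom1{-1}+\frac tJ\binom{V-v+u\cdot\nabla\Phi}0,\qquad\Phi_t-c=r-1-(1-\chi)(c-1).
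\]
We have $1-\chi\le4(1-r)$. By \eqref{1-r} and the bound on $\cH_s(u)$, both $V-v$ and $u\cdot\nabla\Phi$ are $\cO((1-r)\eps_1t^{-1/2})$. So the same is true of $(A-A_0)\binom1{-1}$, and $Q=AA_0^{-1}$ has the stated bound. The bound for $Q^{-1}$ follows by a Neumann series.
\end{proof}

In the conic frame, solutions of \eqref{sym} therefore satisfy
\begin{equation}\label{normalconic}
\partial_rW=A_0^{-1}Q^{-1}\big(\cT W-t(g,0)\big).
\end{equation}

\subsection{The energy estimate}

\begin{proposition}\label{prp:L}
Let $g$ be causal. Then $M^{-1}g$ is causal, and \eqref{sym}, with either $w|_{y=0}=0$ or $\tau|_{y=0}=0$, has a unique causal solution. If $\Theta$ is a weight and $\mu$ is large, then
\begin{gather}
\mu\norm{(w,\tau)}_{\Lambda\Theta}+\norm{\nabla w}_{\Lambda\Theta k^{-1}\comi z^{-\iota}}\le C\norm g_{t\Theta},\label{Lest}\\
\norm{M^{-1}g}_{K\Theta}\le C\norm g_\Theta.\label{Mest}
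\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Existence and support.} The boundary is noncharacteristic, both boundary conditions are maximal dissipative, and the propagation speed is bounded. Under these conditions a symmetric hyperbolic system with smooth coefficients, zero initial data and a smooth source that is flat at the initial time has a unique smooth solution \cite{RM}.

In the conic frame, $u=g=0$ outside $\Omega$, and $v$ is independent of $y$ there. Evaluating the last term of $\cH_s(u)$ on the outer edge gives $|v-V|\le C\eps_1t^{-3/2}\le\frac12t^{-3/2}$ outside $\Omega$. So in that region \eqref{sym} is a homogeneous system in $(t,y)$ with parameter $x$. Its speeds $v/2\pm\sqrt{1+v^2/4}$ are at most $c+\frac12t^{-3/2}$, which is the speed of the edge. Backward characteristics thus remain outside $\Omega$, and the solution vanishes there. The function $M^{-1}g$ is causal because the edge moves upwards.

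\emph{Step 2. The energy inequality.} We restrict all sums to $m\le n$, and write $|w|_\Theta^2=\sum_{m\le n}\Theta_m^2|w_\alpha|^2$, which is a function on $\Omega$. The constants will not depend on $n$. For fixed $n$ and $x_0$, finite propagation speed and a cutoff of $g$ reduce the estimate to compactly supported solutions. All the integrals below are then finite.

If $Dw-\tau_y=g_1$ and $M\tau-w_y=g_2$, then
\[
\tfrac12\partial_t(w^2+\tau^2)+\tfrac12\nabla\cdot(uw^2)+\partial_y\big(\tfrac12vw^2-w\tau\big)+\tau^2=wg_1+\tau g_2.
\]
We multiply by $e^{-2\phi}$, where $e^{-\phi}=e^{-|x-x_0|}t^{-\mu}\Theta_mN_\alpha$. Since $\kappa_m$ is nonincreasing in $t$,
\[
\phi_t\ge(\mu-C)\frac\Lambda t,\qquad|\nabla\phi|\le1,\qquad|\phi_y|\le C\Big(t^{-1/2}+\frac\Lambda t\Big).
\]
Also $|u|\le C/t$ and $|v|\le Ct^{-1/2}$. Hence $D\phi\ge(\mu-C)\Lambda/t$ and $2|\phi_yw\tau|\le\frac14\tau^2+C\frac\Lambda t(w^2+\tau^2)$. If $w\tau=0$ at $y=0$, integration yields
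\begin{equation}\label{energy}
\int_\Omega e^{-2\phi}\Big((\mu-C)\frac\Lambda t(w^2+\tau^2)+\frac34\tau^2\Big)\le\int_\Omega e^{-2\phi}(wg_1+\tau g_2).
\end{equation}

In the flat frame put $c=1$, so that $W=(w,q)=(w,c\tau)$ in both frames. We apply \eqref{energy} to the pair $(Z^\alpha w,c^{-1}Z^\alpha q)$, and call the corresponding sources $g_1^\alpha,g_2^\alpha$. Put $\Theta'=\Theta\sqrt{\Lambda/t}$ and $\Theta''=\Theta\sqrt{t/\Lambda}$. We claim that
\begin{equation}\label{claim}
\sum_{m\le n}\Theta_m^2N_\alpha^2\big(|g_1^\alpha Z^\alpha w|+|g_2^\alpha c^{-1}Z^\alpha q|\big)\le C|W|_{\Theta'}\big(|g|_{\Theta''}+|W|_{\Theta'}+|q|_\Theta\big)+\frac1{4c^2}|q|_\Theta^2 .
\end{equation}

\emph{Step 3. Proof of \eqref{claim} in the flat frame.} Here $g_2^\alpha=0$ and
\[
g_1^\alpha=Z^\alpha g-[Z^\alpha,u]\cdot\nabla w-[Z^\alpha,v]\partial_t\tau-[Z^\alpha,v]\tau .
\]
By \eqref{vbound}, the last term contributes at most $Ct^{-1/2}|\tau|_\Theta|w|_\Theta\le C|\tau|_\Theta|w|_{\Theta'}$. For the other two commutators we use \eqref{comm}. There $\varkappa\le(\kappa_m/\kappa_{|\beta|})^{|\beta'|}$ if $i=0$, with an additional factor $\kappa_m^{-1}\le\sqrt t$ if $i\ge1$. If $\beta'\ne0$, then $(\kappa_m/\kappa_{|\beta|})^{|\beta'|}\le(1+|\beta|)\kappa_m$. If $\beta'=0$, then $|b_\beta|\le|(b_t)_{\beta-e_0}|$, and we use $u_t=\cO(\eps t^{-2})$ and $v_t=\cO(\eps t^{-3/2})$.

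It follows that the two commutators are bounded by convolutions of $|w_\gamma|$ and $|\tau_\gamma|$, respectively, with sequences whose $\ell^1$ norms with weight $(1+|\beta|)^{29}$ are bounded, multiplied by
\[
\frac{\eps m}t\le\frac\Lambda t\qquad\text{and}\qquad\eps m\big(t^{-1/2}\kappa_m+t^{-3/2}\big)\le\frac{2\Lambda}t+\sqrt{\frac\Lambda t}.
\]
Young's inequality gives \eqref{claim}.

\emph{Step 4. Proof of \eqref{claim} in the conic frame.} Apply $QZ^\alpha Q^{-1}$ to the equation $\cT W-QA_0\partial_rW=t(g,0)$. Since $A_0\partial_r$ commutes with $Z$, identity \eqref{conicsys} gives
\[
t(g_1^\alpha,cg_2^\alpha)=QZ^\alpha\big(Q^{-1}t(g,0)\big)-Q[Z^\alpha,Q^{-1}\cT]W.
\]
The first term contributes at most $C|g|_{\Theta''}|W|_{\Theta'}$. As $\eps\le a$ and $\eps_1t^{-1/2}\le a$, Lemma \ref{lem:conic} shows that
\[
Q^{-1}\cT=Z_0+t\Pi_2+\sum_ib^iZ_i+b\,\Pi_2,\qquad b^i=\cO(a),\quad b=\cO(t^{1/2}).
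\]
The terms $b^iZ_i$ contribute $C|W|_{\Theta'}^2$, by \eqref{comm} with $\varkappa=1$. The term $b\,\Pi_2$ contributes $Ct^{-1/2}|q|_\Theta|W|_\Theta\le C|q|_\Theta|W|_{\Theta'}$. Finally,
\[
N_\alpha\big|[Z^\alpha,t]q\big|\le t\sum_{1\le j\le\alpha_0}\frac{\rho_1^j}{j!}|q_{\alpha-je_0}|.
\]
We take $\rho_1$ so small that $\sum_{j\ge1}(1+j)^{20}\rho_1^j/j!\le\frac14$. Since $|Q-I|\le Ct^{-1/2}$, the term $t\Pi_2$ then contributes at most $\frac1{4c^2}|q|_\Theta^2+C|q|_\Theta|W|_{\Theta'}$. This proves \eqref{claim}.

\emph{Step 5. Conclusion.} For large $\mu$, \eqref{energy} and \eqref{claim} give $\mu\norm W_{\Theta'}\le C\norm g_{\Theta''}$ as $n\to\infty$. Replacing $\Theta$ by $\Theta\sqrt{t\Lambda}$ bounds the first term of \eqref{Lest}. In the flat frame the bound for $\nabla w$ follows from \eqref{prod}. In the conic frame we insert \eqref{normalconic} in $\nabla w=Xw-J^{-1}(\nabla\Phi)w_r$. The function $\nabla\Phi$ is $\cO(\sqrt t)$ and vanishes for $r\le\frac12$, so it is $\cO(\comi z)$. By \eqref{1-r}, $J^{-1}(\nabla\Phi)A_0^{-1}Q^{-1}=\cO(t^{-1}\comi z^3)$. As $\Lambda\le k$, \eqref{prod} gives
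\[
\norm{\nabla w}_{\Lambda\Theta k^{-1}\comi z^{-3}}\le C\norm W_{\Lambda\Theta}+C\norm g_\Theta\le C\norm g_{t\Theta}.
\]

For \eqref{Mest}, let now $q=M^{-1}g$. In the flat frame $Z$ commutes with $M$. In the conic frame
\[
Z_0q+tq-Q_1r\partial_rq=tg,\qquad Q_1=\frac{t\Phi_t}{rJ}=1+\cO(\eps t^{-1/2}),
\]
and Step 4 applies with $Q_1$, $r$ and $Z_0+t$ in place of $Q$, $A_0$ and $\cT$. So in both frames
\[
\sum_{m\le n}\Theta_m^2N_\alpha^2|Z^\alpha q|\,|MZ^\alpha q|\le C|g|_{\Theta/\sqrt K}|q|_{\Theta\sqrt K}+C|q|_{\Theta'}^2+\tfrac12|q|_\Theta^2.
\]
For $h=Z^\alpha q$ we have $\int e^{-2\phi}(1+\phi_t)h^2\le\int e^{-2\phi}hMh$. Therefore $\norm q_{\Theta\sqrt K}\le C\norm g_{\Theta/\sqrt K}$, and it remains to replace $\Theta$ by $\Theta\sqrt K$.
\end{proof}

\section{Proof of the \emph{a priori} estimate}\label{sec:proof}

\subsection{Gevrey norms of $\lambda$ and $\cU$}\label{sec:aux}
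Because the radius depends on $y$, integration in $y$ gains the same factor $K$ as $M^{-1}$.

\begin{lemma}\label{lem:hardy}
Let $f=\int_0^y\cU\,dy'$, and let $\Theta$ be a weight independent of $y$. Then
\[
\norm f_{t^{-1/2}\comi z^{-\ell/2}K\Theta}\le C\norm\cU_{\comi z^{\ell/2}\Theta}.
\]
\end{lemma}

\begin{proof}
Fix $t,x,\alpha$. The variable $\xi=\mathfrak h(z)$ ranges over an interval $[0,\xi_1)$ of bounded length. The factor $N_\alpha$ is a constant multiple of $e^{-b\xi}$, where $b=ma/t$ and $K\le2(1+b)$. The function $h=Z^\alpha f$ vanishes at $\xi=0$, so Young's inequality for convolution gives
\[
(1+b)\norm{e^{-b\xi}h}_{L^2(d\xi)}\le C\norm{e^{-b\xi}\partial_\xi h}_{L^2(d\xi)}.
\]
We conclude by $d\xi=t^{-1/2}\comi z^{-\ell}dy$, \eqref{prim} and $[J]\le CJ$.
\end{proof}

For a causal pair $(G,H)$, solve $L\lambda=G$ with $\lambda|_{y=0}=0$, and $L\cU=H$ with $\pi|_{y=0}=0$. Then \eqref{R12} defines a causal pair $\cR(G,H)=(\cR_1,\cR_2)$. Put
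\[
\Theta^1=\comi z^{\ell/2+\iota},\qquad\Theta^2=\frac{\comi z^{\ell/2}\Lambda}{tk},\qquad\norm{(G,H)}=\norm G_{t\Theta^1}+\mu^{-1/2}\norm H_{t\Theta^2}.
\]

\begin{proposition}\label{prp:contr}
If $\mu$ is large, then $\norm{\cR(G,H)}\le\frac12\norm{(G,H)}$.
\end{proposition}

\begin{proof}
Let $E_1=\norm G_{t\Theta^1}$ and $E_2=\norm H_{t\Theta^2}$. Proposition \ref{prp:L} and Lemma \ref{lem:hardy} give
\begin{equation}\label{lamU}
\begin{gathered}
\mu\norm{(\lambda,M^{-1}\lambda_y)}_{\Lambda\Theta^1}+\norm{\nabla\lambda}_{t\Theta^2}\le CE_1,\\
\norm{(\cU,\pi)}_{\Lambda\Theta^2}+\norm f_{t^{-1/2}\comi z^{-\ell}K\Lambda\Theta^2}\le CE_2/\mu .
\end{gathered}
\end{equation}
Since $\nabla u=\cO(t^{-1})$ and $\nabla u_y=\cO(t^{-3/2}\comi z^{-\ell})$, we obtain
\[
\norm{\cR_2}_{t\Theta^2}\le CE_1+CE_2/\mu,\qquad\norm{\lambda\cdot\nabla u}_{t\Theta^1}\le CE_1/\mu .
\]
By \eqref{vbound}, \eqref{Mest} and the bound on $\cH_s(u)$, the remaining terms of $\norm{\cR_1}_{t\Theta^1}$ are at most
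\[
C\eps\norm f_{t^{-3/2}\comi z^{-\ell/2}}+C\eps\norm{(\cU,\pi)}_{t^{-1}\comi z^{\ell/2}K^{-1}}.
\]
Inequality \eqref{key} says that $\eps t^{-1}\comi z^{\ell/2}\le3K\Lambda\Theta^2$. So this sum is at most $CE_2/\mu$, by \eqref{lamU}. Altogether the norm of $\cR$ is at most $C\mu^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
We now fix $\mu$, and allow constants to depend on it.

\emph{Existence.} Since $\ell>1$, we have $\norm{(g,0)}\le CT^C\normm g_{s,0}$. Put $(G_j,H_j)=\cR^j(g,0)$, and let $w^n=\lambda+fu_y$ be built from the pair $\sum_{j\le n}(G_j,H_j)$. By \eqref{ident},
\[
\cL_uw^n=g-G_{n+1}-u_y\int_0^yH_{n+1}\,dy'.
\]
Let $\tau^n=M^{-1}w^n_y=M^{-1}\lambda_y+M^{-1}(\cU u_y+fu_{yy})$. By Proposition \ref{prp:contr}, \eqref{lamU} and \eqref{Mest}, the pairs $(w^n,\tau^n)$ converge in the norm $\norm\cdot_{\comi z^{\ell/2}/k}$. The limit is supported in $\Omega$ and satisfies
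\begin{equation}\label{weak}
\norm{(w,\tau)}_{\comi z^{\ell/2}/k}\le CT^C\normm g_{s,0}.
\end{equation}
It solves \eqref{sym} in the sense of distributions, with source $\tilde g=g-w\cdot\nabla u-v[w]u_y$. By \eqref{fields},
\begin{equation}\label{vw}
v[w]=-X\cdot\mathcal I+w\cdot\nabla\Phi,\qquad\partial_r\mathcal I=Jw,\quad\mathcal I|_{r=0}=0.
\end{equation}
Thus \eqref{normalflat} or \eqref{normalconic} expresses $\partial_r(w,\tau,\mathcal I)$ through $g$, $(w,\tau,\mathcal I)$ and $Z(w,\tau,\mathcal I)$, with coefficients that are smooth near $\Omega$. All $Z$-derivatives of $(w,\tau,\mathcal I)$, extended by zero to $t<1$, are locally in $L^2$. Induction on the number of $r$-derivatives shows that $w$ and $\tau$ are causal. The same formulas show that $w^n_r$ converges locally in $L^2$, so $w|_{y=0}=0$.

\emph{The bound.} We write $A\lesssim B$ if $A\le(2T/(s-s'))^C\normm g_{s,2}B$ holds after $s$ has been lowered by a small fixed fraction of $s-s'$. This is done a bounded number of times. Lowering $s$ absorbs any fixed power of $1+m$, hence any fixed number of $Z$-derivatives.

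By \eqref{weak}, $\norm{(w,\tau)}_{\comi z^{\ell/2}}\lesssim1$. By \eqref{vw} and the Cauchy--Schwarz inequality, $\norm{v[w]}_\Theta\lesssim1$ for $\Theta=1$ in the conic frame, where $y\le2T$, and for $\Theta=e^{-|y-y_0|/\sqrt T}$ in the flat frame. In the conic frame we deduce from \eqref{normalconic} that $\norm{\partial_r^l(w,\tau)}_1\lesssim1$ for $l\le1$. In the flat frame, the decay of $g$, $\nabla u$ and $u_y$ gives $\norm{\tilde g}_\Theta\lesssim\comi{y_0}^{-\ell}$. Then \eqref{Lest} and \eqref{normalflat} give $\norm{\partial_r^l(w,\tau)}_\Theta\lesssim\comi{y_0}^{-\ell}$ for $l\le1$.

On a unit cube in $(t,x,r)$, a function is bounded by the $L^2$ norms of its mixed derivatives of order at most one in each variable. We apply this to $w_\alpha$ and $\tau_\alpha$, extended by zero to $t<1$. Derivatives of $N_\alpha$ cost only powers of $T(1+m)$. Summing over $\alpha$ by Cauchy--Schwarz, we get $\normm{(w,\tau)}_{\cdot,0}\lesssim1$. Finally we use \eqref{normalflat} or \eqref{normalconic}, together with \eqref{vw}, differentiated zero, one and two times in $r$. The coefficients involve at most three spatial derivatives of $u$, which are controlled by $\cH_s(u)$. The only term without decay in $y$ is $\mathcal I$, and it is multiplied by a derivative of $u$. We obtain successively $\normm{(w,\tau)}_{\cdot,l}\lesssim1$ for $l=1,2,3$. This proves \eqref{linest}.

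\emph{Uniqueness.} Let $w$ be as in the last assertion. Solve $Lf=-v[w]$ with $f|_{y=0}=0$, and put $\cU=f_y$ and $\lambda=w-fu_y$. Both $\lambda$ and $\pi=Df+v[w]$ vanish at $y=0$. By \eqref{ident}, the pair $(G,H)=(L\lambda,L\cU)$ is a fixed point of $\cR$.

Let $\Theta=e^{-|y-y_0|/\sqrt T}$, and lower $s$ slightly. By \eqref{Lest}, $\norm{(f,M^{-1}f_y)}_\Theta$ is bounded uniformly in $y_0$. After lowering $s$ again, the same holds for $\nabla f$, $\cU$ and $\pi$. Then \eqref{R12} gives $\norm G_\Theta+\norm H_\Theta=O(\comi{y_0}^{-\ell})$. Summing over integers $y_0$ and using $\ell>1$, we find $\norm{(G,H)}<\infty$. By Proposition \ref{prp:contr}, $G=H=0$. Hence $\lambda=\cU=0$ and $w=0$. \qed

\section{Approximate solutions}\label{sec:app}

Estimate \eqref{linest} loses a power of $T$, so it has to be combined with an exponentially accurate approximate solution. We use the flat frame in case (a) of Theorem \ref{thm:main} and the conic frame in case (b). Put $t_0=5$ in case (a) and $t_0=R+5$ in case (b). Let $F$ be a function such that
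\begin{equation}\label{F}
\norm F_{G^\sigma_{\rho',\ell}}\le C'\eps,\qquad F=0\ \text{ for }t\notin[t_0-1,t_0],\qquad F=0\ \text{ for }y\ge R\ \text{ in case (b)}.
\end{equation}
Constants in this section depend only on $d,\sigma,\ell,R,\rho',C'$.

\begin{proposition}\label{prp:app}
There are $\delta_1,C_0>0$ such that the following holds for all small $\rho_1$ and $\eps$. Let $n_*=\lfloor\delta_1\eps^{-1/\sigma}\rfloor$ and $T\le e^{n_*}$. There are causal functions $u^a$ and $e^a$ and, in case \textup{(b)}, a function $V$ defining a conic frame, such that $u^a|_{y=0}=0$ and, for every $\mu\ge1$,
\[
\cP(u^a)=F+Me^a,\qquad\cH_1(u^a)\le C_0,\qquad\normm{e^a}_{1,2}\le CT^Ce^{-n_*}.
\]
\end{proposition}

Let $S=t\partial_t+y\partial_y$, and put
\[
\varpi=\comi z^{-\ell},\quad\Gamma^\alpha=\partial_t^i\nabla^\beta\quad\text{in case (a)};\qquad\varpi=e^{-z^2/12},\quad\Gamma^\alpha=\partial_t^i\nabla^\beta S^j\quad\text{in case (b)}.
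\]
For a small fixed $\rho_2$ and $\frac12\le s\le1$, define
\[
|g|_{s,p}=\sum_\alpha\frac{(s\rho_2)^{|\alpha|}}{\alpha!\,|\alpha|!^{\sigma-1}}\sup_{t\ge1,\,x,\,y}\frac{t^p}{\varpi(z)}\big(|\Gamma^\alpha g|+|t\partial_t\Gamma^\alpha g|\big).
\]
The following two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:kernel}
Let $g$ be smooth and vanish for $t\le2$. Let $U$ be the smooth solution of $L_0U=U_t-M^{-1}U_{yy}=g$ that vanishes for $t\le2$ and at $y=0$. If $0<|\nu|\le1$, then
\[
|U|_{s,1-\nu_+}\le\frac C{|\nu|}|g|_{s,2-\nu},\qquad|U_y|_{s,3/2-\nu_+}\le\frac C{|\nu|}|Mg|_{s,2-\nu}.
\]
\end{lemma}

\begin{lemma}\label{lem:major}
Let $b_n$, $0\le n\le n_*$, be nonnegative functions on $[\frac12,1]$ with $b_0\le A$ and
\[
b_{n+1}(s')\le\frac B{(n+1)(s-s')^\sigma}\sum_{i+j=n}b_i(s)b_j(s)\qquad(s'<s,\ n<n_*).
\]
Then $b_n(\frac12)\le A(CAB)^nn!^{\sigma-1}$, where $C$ depends only on $\sigma$.
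\end{lemma}

\begin{proof}[Proof of Proposition \ref{prp:app}]
\emph{Step 1. Expansion in the amplitude.} Define $U_0,\dots,U_{n_*}$ by $L_0U_n=g_n$, where
\[
g_0=M^{-1}F,\qquad g_{n+1}=-\sum_{i+j=n}\cB(U_i,U_j).
\]
In case (b) these functions are supported in $y\le t-4$. Put
\[
b_n(s)=|(U_n,\nabla U_n)|_{s,1-n/n_*}+|\partial_yU_n|_{s,3/2-n/n_*}.
\]
For $t\ge t_0$ we have $g_0=e^{t_0-t}g_0(t_0)$. So $g_0$ and its derivatives of any fixed order have $|\cdot|_{1,3}$ norm at most $C\eps$. Lemma \ref{lem:kernel} with $\nu=-1$ gives $b_0\le C\eps$.

The operators $\Gamma^\alpha$ obey Leibniz's formula. Moreover $S\partial_t=\partial_t(S-1)$ and $S\int_0^y=\int_0^y(S+1)$, and replacing $S$ by $S\pm1$ increases the norms by at most a factor $e^{\rho_2}$. Since $\int_0^\infty\varpi\,dy\le C\sqrt t$, it follows that
\[
|\cB(U_i,U_j)|_{s,2-(i+j)/n_*}\le Cb_i(s)b_j(s),\qquad|(\nabla g,Mg)|_{s',p}\le C(s-s')^{-\sigma}|g|_{s,p}.
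\]
We apply Lemma \ref{lem:kernel} to $g_{n+1}$ and $\nabla g_{n+1}$, with $\nu=(n+1)/n_*$. This gives the hypothesis of Lemma \ref{lem:major} with $A=C\eps$ and $B=Cn_*$. If $\delta_1$ is small, we obtain
\[
b_n(\tfrac12)\le C\eps(C\eps n_*^\sigma)^n\le C\eps e^{-4n}.
\]

\emph{Step 2. Further derivatives.} From now on $t\le e^{n_*}$, so that $t^{n/n_*}\le e^n$. Say that a family $h_n$ has \emph{order} $p$ if
\[
|\Gamma^\alpha h_n|\le C^{1+|\alpha|}|\alpha|!^\sigma\,\eps(1+n)^Ce^{-3n}t^{-p}\varpi\qquad\text{for all }\alpha .
\]
The operators $\nabla$ and $\partial_t$ preserve the order. By Step 1, the families $U_n$, $\partial_yU_n$, $\partial_tU_n$, $\partial_t\partial_yU_n$ and $g_n$ have orders $1$, $\frac32$, $2$, $\frac52$ and $2$. The equation $\partial_y^2U_n=M(\partial_tU_n-g_n)$ shows that $\partial_y^2U_n$ has order $2$. Then $\partial_yg_n$, and hence $\partial_y^3U_n$, has order $\frac52$. In the same way $\partial_y^2g_n$ and $\partial_y^4U_n$ have order $2$.

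The sum $U=\sum_{n\le n_*}U_n$ therefore satisfies
\begin{equation}\label{Ubound}
|\Gamma^\alpha\partial_t^i\nabla^\beta\partial_y^lU|\le C^{1+|\alpha|}|\alpha|!^\sigma\,\eps t^{-1-i-l/2}\varpi,\qquad2i+|\beta|+l\le3,
\end{equation}
and $\partial_y^4U$ obeys the same bound as $\partial_y^2U$. Furthermore $\cP(U)=F+Me^*$, where $e^*$ is the sum of $\cB(U_i,U_j)$ over $i,j\le n_*\le i+j$. Thus
\[
|\Gamma^\alpha\partial_y^le^*|\le C^{1+|\alpha|}|\alpha|!^\sigma e^{-n_*}\varpi,\qquad l\le2.
\]
Since $\rho\le\rho_1$ and $\kappa_m\le1$, the choice $u^a=U$, $e^a=e^*$ settles case (a).

\emph{Step 3. The front in case} (b). Let $t_1=\eps_1/\eps=\eps^{-(1+1/\sigma)/2}$, so that $t_1/n_*\to\infty$ as $\eps\to0$. We remove the wave zone after a time of order $t_1$, by setting
\[
u^a=U+U',\qquad U'=-\chi(t/t_1)\chi(2y/t)U.
\]
The function $u^a$ still satisfies \eqref{Ubound}. We have $\cP(u^a)=F+Me^a$ with
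\[
e^a=e^*+L_0U'+\cB(U,U')+\cB(U',u^a).
\]
On the support of $U'$ we have $z^2\ge t_1/32$, hence $\varpi\le e^{-n_*}$. The operator $M^{-1}$ preserves uniform Gevrey bounds in $\Gamma$. Indeed,
\[
S^jM^{-1}h=\sum_i\binom ji\big((t\partial_t+1)^ie^{-t}\big)*_tS^{j-i}h,
\]
and the $i$-th kernel has norm at most $C^{i+1}i!$ in $L^1(0,\infty)$. Consequently $|\Gamma^\alpha\partial_y^le^a|\le C^{1+|\alpha|}|\alpha|!^\sigma e^{-n_*}$ for $l\le2$. The functions $u^a$ and $F$, and so also $e^a=M^{-1}(\cP(u^a)-F)$, are supported in
\[
\Sigma=\big\{y\le t-4,\ \ y\le\max(\tfrac34t_1,\tfrac38t)\big\}.
\]

Let $v^a=v[u^a]$ and $V=\chi(t/(4t_1))\,v^a(t,x,+\infty)$. Then \eqref{V} follows from \eqref{Ubound}, and $V=\psi=0$ for $t\le2t_1$. On the set $\{t\le2t_1\}\cup\{r\le\frac12\}$, which contains $\Sigma$, we therefore have $y=rt$ and $Z=(S,\nabla)$. So $u^a$ and $e^a$ are causal, and the required bounds for $e^a$ and for the first term of $\cH_1(u^a)$ follow.

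Outside $\Sigma$ the function $v^a$ does not depend on $y$. Hence $Z^\alpha v^a=S^{\alpha_0}\nabla^{\alpha'}v^a$ everywhere, and $[v^a-V]\le C\eps t^{-1/2}$. For $t\le3t_1$, \eqref{1-r} gives $\eps/(1-r)\le3\eps_1$. For $t\ge3t_1$ we have $v^a=V$ when $r\ge\frac12$. This bounds the second term of $\cH_1(u^a)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

We shall use the following first-order form of the equation $\cP(u)=F$, in which $\omega=u_y$ and $\varphi=Du$:
\begin{equation}\label{first}
u_y=\omega,\qquad v_y=-\nabla\cdot u,\qquad D\omega-\varphi_y=(\nabla\cdot u)\omega-\omega\cdot\nabla u,\qquad M\varphi-\omega_y=F.
\end{equation}

\subsection{Correction of an approximate solution}

\begin{proposition}\label{prp:newton}
In the setting of Theorem \ref{thm:lin} there is $C_1$, independent of $\eps$ and $T$, with the following property. Assume \eqref{time}. Let $u^a$ be smooth and supported in $\Omega$, with $u^a|_{y=0}=0$ and $\cH_1(u^a)\le C_0$. Suppose that $\cP(u^a)=F+Me^a$, where $F\in G^\sigma_\ell$, $e^a$ is causal and
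\begin{equation}\label{small}
\normm{e^a}_{1,2}\le(2T/\eps)^{-3C_1}.
\end{equation}
Then there is $u\in G^\sigma_\ell$ such that $\cP(u)=F$, $u|_{y=0}=0$, $u-u^a$ is causal and $\cH_{1/2}(u)\le C_0+1$.
\end{proposition}

\begin{proof}
Let $s_n=\frac12(1+2^{-n})$, $u^0=u^a$ and $e_0=e^a$. We define
\[
\cL_{u^n}w_n=-e_n,\qquad u^{n+1}=u^n+w_n,\qquad e_{n+1}=\cB(w_n,w_n).
\]
By \eqref{taylor}, $\cP(u^n)=F+Me_n$. Put $E_n=\normm{e_n}_{s_n,2}$. As long as $\cH_{s_n}(u^n)\le C_0+1$, we can apply \eqref{linest} with $s=s_n$ and $s'=\frac12(s_n+s_{n+1})$. By \eqref{fields} and \eqref{vw}, the quantity $E_{n+1}$ and the increment of $\cH$ involve at most three $r$-derivatives of $w_n$ and a bounded number of $Z$-derivatives. Hence, with $B=(2T/\eps)^{C_1}$ and a suitable $C_1\ge1$,
\begin{gather*}
E_{n+1}\le B^{n+1}E_n^2,\qquad\normm{w_n}_{s_{n+1},3}\le B^{n+1}E_n,\\
\cH_{s_{n+1}}(u^{n+1})\le\cH_{s_n}(u^n)+B^{n+1}E_n.
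\end{gather*}
By \eqref{small} and induction, $E_n\le B^{-2n-3}$. The increments of $\cH$ add up to at most $\sum_nB^{-n-2}\le1$. So the iteration continues indefinitely, and $u^n$ converges in $\normm\cdot_{1/2,3}$ to a solution $u$.

The functions $(u,v,\omega,\varphi)$ are uniformly of Gevrey class $\sigma$ in $(t,x)$ at fixed $r$, with a radius that may depend on $T$. As in \eqref{normalflat} and \eqref{conicsys}, system \eqref{first} can be solved for their $r$-derivatives. The coefficients are Gevrey functions of $(t,x,r)$ and analytic functions of the unknowns, with uniform bounds along the solution on $\Omega$. Thus $u$ is smooth, and by Lemma \ref{lem:CK} it is uniformly of Gevrey class $\sigma$ in $(t,x,r)$. In the flat frame we apply that lemma at height $y_0$ to $v$ and $\comi{y_0}^\ell(u,\omega,\varphi)$, which also gives the decay. In the conic frame the support is bounded in $y$, and $(t,x,r)\mapsto(t,x,y)$ is a Gevrey diffeomorphism. In both cases $u\in G^\sigma_\ell$.
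\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Uniqueness.} Let $u,\tilde u\in G^\sigma_\ell$ vanish at $y=0$, have the same Cauchy data, and satisfy $\cP(u)=\cP(\tilde u)$. Suppose that they differ, and translate the last time up to which they agree to $t=1$. The equation shows that $w=u-\tilde u$ is flat there. As the nonlinearity is quadratic, $\cL_{\bar u}w=0$ with $\bar u=(u+\tilde u)/2$. We use the flat frame with $\eps=1$ and $T\le2$. For suitable $C_0$ and $\rho_1$ we have $\cH_1(\bar u)\le C_0$ and $\normm w_{1,3}<\infty$, and \eqref{time} holds if $T-1$ is small. Theorem \ref{thm:lin} gives $w=0$ on $[1,T]$, a contradiction.

\emph{Local existence.} Let $u^B$ be given by Lemma \ref{lem:borel}, translated so that the initial time is $1$. We use the flat frame with $\eps=1$, $u^a=u^B$, $F=0$ and $e^a=M^{-1}\cP(u^B)$. The function $e^a$ is causal and belongs to $G^\sigma_\ell$. So $\normm{e^a}_{1,2}\le C(T-1)$ for small $\rho_1$. Conditions \eqref{time} and \eqref{small} hold when $T-1$ is small, and Proposition \ref{prp:newton} gives the solution.

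\emph{Small data.} Translate the initial time to $t_0$, and put $F=\mathbf 1_{t\le t_0}\cP(u^B)$. Since $\cP(u^B)$ is flat at $t_0$, this function satisfies \eqref{F}. Proposition \ref{prp:app} provides $\delta_1$ and $C_0$. We then fix $\rho_1$, $\mu$ and $C_1$, none of which depends on $\delta$. Let $T=2T_\eps$. Then
\[
\int_1^Ta\,\frac{dt}t\le2\eps_1+\begin{cases}\delta+\eps^{1/\sigma},&\sigma\le2,\\ \frac\sigma{\sigma-2}(2\delta)^{1-2/\sigma},&\sigma>2.\end{cases}
\]
The right-hand side also bounds $a$. So \eqref{time} holds if first $\delta$ and then $\eps_0$ are small. Moreover $\log(2T/\eps)\le2\delta\eps^{-1/\sigma}\le4\delta n_*/\delta_1$ for small $\eps$. If $\delta$ is small, it follows that $T\le e^{n_*}$ and that the error in Proposition \ref{prp:app} satisfies \eqref{small}.

Proposition \ref{prp:newton} now gives a causal solution $u\in G^\sigma_\ell$ of $\cP(u)=F$ on $[1,T]$. By uniqueness, $u=u^B$ for $t\le t_0$. Hence $u(t_0+\cdot)$ solves \eqref{hp} on $[0,T-t_0]$, which contains $[0,T_\eps]$. The decay estimates follow from $\cH_{1/2}(u)\le C_0+1$. \qed

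\subsection{Proof of Theorem \ref{thm:blow}}
We return to the initial time $0$. Put $h=-\partial_xu(t,0,y)$ and $b=\int_0^yh\,dy'$. As $u$ is odd in $x$,
\begin{equation}\label{axis}
M(h_t-\mathcal Q)=h_{yy},\qquad\mathcal Q=h^2-bh_y,\qquad h|_{y=0}=0.
\end{equation}
For $1\le s\le T$ let $W_s=y(1+y^2/s)^{-2}$ and $p_s=2y/(s+y^2)$. Direct computation gives
\[
W_s''=-3\big((W_sp_s)'+W_sp_s^2\big),\qquad|W_s''|\le\frac{12}sW_s,\qquad\int_0^\infty W_s\,dy=\frac s2.
\]
The functions $h$ and $h_y$ are bounded, so we may integrate by parts:
\begin{equation}\label{coerc}
\int W_s\mathcal Q\,dy=2\int W_sh^2-\frac12\int W_s''b^2=\frac12\int W_sh^2+\frac32\int W_s(h-p_sb)^2.
\end{equation}
We test \eqref{axis} with $\zeta=(1-t/s)_+^4W_s$. With $\tilde\zeta=\zeta-\zeta_t$, this gives
\[
\mathfrak m_s+\iint\tilde\zeta\mathcal Q=-\iint(\tilde\zeta_t+\zeta_{yy})h,\qquad\mathfrak m_s=\int W_s\Big(\big(1+\tfrac4s\big)h+h_t-\mathcal Q\Big)\Big|_{t=0}dy.
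\]
There is $s_0$, independent of $\eps$, such that $\mathfrak m_s\ge\eps\mathfrak m/2$ for $s\ge s_0$ and small $\eps$. Set
\[
I_0(s)=\iint\zeta h^2,\qquad I_1(s)=\iint(t/s)^{1/2}\zeta h^2,\qquad Y(s)=\int_1^sI_1(s')\frac{ds'}{s'}.
\]
The function $\tilde\zeta/W_s$ depends only on $t$, and $\tilde\zeta\ge\zeta$. So \eqref{coerc} gives $\iint\tilde\zeta\mathcal Q\ge\frac12I_0$. Since $|\tilde\zeta_t+\zeta_{yy}|\le Cs^{-1}(1-t/s)_+^2W_s$, the Cauchy--Schwarz inequality bounds the right-hand side by
\[
Cs^{-1}I_1^{1/2}\Big(\int_0^s(t/s)^{-1/2}dt\int_0^\infty W_s\,dy\Big)^{1/2}\le CI_1^{1/2}.
\]
Finally, $\zeta$ increases with $s$ and $\int_t^\infty(t/s')^{1/2}ds'/s'=2$, so $Y\le2I_0$. Altogether $(\eps\mathfrak m+Y)^2\le CsY'$ on $[s_0,T]$. Integration yields $\log(T/s_0)\le C/(\eps\mathfrak m)$. \qed

\appendix
\section{Proof of some auxiliary estimates}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
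Extend $g$ oddly in $y$. Then $U=\mathcal E*Mg$, where the convolution is in $(t,y)$ and
\[
\mathcal E=\mathsf k\,\mathbf 1_{|y|<t},\qquad\mathsf k(t,y)=\tfrac12e^{-t/2}\,\mathsf I_0\big(\tfrac12\sqrt{t^2-y^2}\big)
\]
is the fundamental solution of $\partial_t^2+\partial_t-\partial_y^2$. Here $\mathsf I_n$ is the modified Bessel function, and $\mathsf k$ is entire. Write $h_\theta(t,y)=h(\theta t,\theta y)$, and $\mathcal E_\theta=\mathsf k_\theta\mathbf 1_{|y|<t}$. For real $\theta$ near $1$,
\begin{equation}\label{dil}
U_\theta=\cK^0_\theta*g_\theta,\quad(U_y)_\theta=\cK^1_\theta*(Mg)_\theta,\qquad\cK_\theta^0=(\theta\partial_t+\theta^2)\mathcal E_\theta,\quad\cK_\theta^1=\theta\partial_y\mathcal E_\theta.
\end{equation}
The kernels are holomorphic in $\theta$. Let $h$ be odd in $y$ and zero for $t\le1$, with $|h|+|th_t|\le t^{\nu-2}\varpi$. We claim that for complex $|\theta-1|\le\frac1{20}$ and $l=0,1$,
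\begin{equation}\label{kclaim}
|\cK_\theta^l*h|+|t\partial_t(\cK_\theta^l*h)|\le C|\nu|^{-1}t^{\nu_+-1-l/2}\varpi .
\end{equation}
By Cauchy's inequalities, the kernels $(\theta\partial_\theta)^j\cK^l_\theta|_{\theta=1}$ then satisfy \eqref{kclaim} with an additional factor $C^jj!$. Now $S^jU=(\theta\partial_\theta)^jU_\theta|_{\theta=1}$, and $\partial_t$ and $\nabla$ commute with convolution. So Leibniz's formula in \eqref{dil} gives the lemma for small $\rho_2$.

To prove \eqref{kclaim}, let $\mathsf J_n(\xi)=\xi^{-n}\mathsf I_n(\xi)$. We have $d\mathsf J_n/d(\xi^2)=\frac12\mathsf J_{n+1}$. Poisson's integral gives $|\mathsf J_n(\xi)|\le C_ne^{\operatorname{Re}\xi}(1+\operatorname{Re}\xi)^{-n-1/2}$ for $\operatorname{Re}\xi\ge0$. Also $t-\sqrt{t^2-y^2}\ge y^2/(2t)$. Treating $|y|\le t/2$ and $t/2\le|y|\le t$ separately, we find for $|\theta-1|\le\frac1{10}$ that
\[
|\partial_t^i\partial_y^j\mathsf k_\theta|\le C\comi t^{-(1+j)/2}e^{-0.21y^2/t}\qquad(|y|\le t,\ i\le1,\ j\le3).
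\]
Split $\mathcal E_\theta$ into $\chi(t)(1-\chi(|y|/t))\mathsf k_\theta$ and the remainder, and accordingly write $\cK_\theta^l=\cK'+\cK''$. From $t\partial_t\mathsf k_\theta=(\theta\partial_\theta-y\partial_y)\mathsf k_\theta$ and Cauchy's inequality we get, for $|\theta-1|\le\frac1{20}$,
\[
|\partial_y^j\cK'|+|\partial_y^j\partial_t(t\cK')|\le Ct^{-(1+l+j)/2}e^{-y^2/(5t)},\qquad j=0,1.
\]
For each $t$, the kernel $\cK''$ is a bounded function plus Dirac masses at $y=\pm t$. It is supported where $t\le1$ or $|y|\ge t/2$, so
\[
\int e^{y^2/(12t)}(1+t)|\cK''(t,dy)|\le Ce^{-t/50}.
\]
In view of
\[
t\partial_t(\cK^l_\theta*h)=\cK^l_\theta*(th_t)+\partial_t(t\cK')*h+(t\cK'')*h_t,
\]
it is enough to estimate $\cK'*h$ and $\cK''*h$ using only these kernel bounds and $|h|\le t^{\nu-2}\varpi$. Let $(t',y')$ be the argument of $h$. Since $\frac{y^2}t\le\frac{y'^2}{t'}+\frac{(y-y')^2}{t-t'}$, both choices of $\varpi$ satisfy
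\begin{equation}\label{peetre}
\varpi(y'/\sqrt{t'})\le C\varpi(z)\exp\Big(\frac{(y-y')^2}{12(t-t')}\Big).
\end{equation}
Thus $|\cK''*h|\le Ct^{\nu-2}\varpi$, and the part of $\cK'*h$ with $t'\ge t/2$ is at most $Ct^{\nu-1-l/2}\varpi$.

Now let $t'\le t/2$. For $|y'|\le\sqrt t$ we use that $h$ is odd, together with
\[
|\cK'(t-t',y-y')-\cK'(t-t',y+y')|\le C|y'|t^{-1-l/2}\varpi(z),\qquad\int|y'|\varpi(y'/\sqrt{t'})\,dy'\le Ct'.
\]
For $|y'|\ge\sqrt t$ we use $\varpi(y'/\sqrt{t'})\le C\frac{t'}t\varpi(y'/\sqrt{t/2})$, and then \eqref{peetre} with $t/2$ in place of $t'$. The condition $\ell>2$ of case (a) is used in these two bounds. Both regions contribute at most $Ct^{-1-l/2}\varpi(z)\int_1^tt'^{\,\nu-1}dt'$. This proves \eqref{kclaim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:major}]
We show by induction that
\[
b_n(s)\le\frac{A(CAB)^nn!^{\sigma-1}}{(n+1)^2(1-s)^{\sigma n}}.
\]
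Given $s'<1$, take $s=s'+(1-s')/(n+1)$. Then $(s-s')^{-\sigma}(1-s)^{-\sigma n}\le e^\sigma(n+1)^\sigma(1-s')^{-\sigma(n+1)}$. The induction closes because $i!\,j!\le n!$ and $\sum_{i+j=n}(i+1)^{-2}(j+1)^{-2}\le14(n+2)^{-2}$.
\end{proof}

\begin{lemma}\label{lem:borel}
Let $u_0,u_1$ be compatible, with norms in $G^\sigma_{\rho_0,\ell}$ at most $\eps\le A$. There is a function $u^B$ on $\R\times\overline{\R^d_+}$ with Cauchy data $(u_0,u_1)$ at $t=0$, vanishing for $|t|\ge1$ and at $y=0$, such that $\cP(u^B)$ is flat at $t=0$ and $\norm{u^B}_{G^\sigma_{\rho',\ell}}\le C\eps$. The constants $\rho',C$ depend only on $d,\sigma,\ell,\rho_0,A$. If the data vanish for $y\ge R$, so does $u^B$.
\end{lemma}

\begin{proof}
Let $\sum_nW_nt^n$ be the formal Taylor series of $\eps^{-1}(u,\omega,\varphi)$. It is determined by $Du=\varphi$ and the last two equations of \eqref{first}, with $F=0$ and $v=v[u]$. Put
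\[
|h|_s=\sum_\alpha\frac{(s\rho_0/(2d))^{|\alpha|}}{\alpha!\,|\alpha|!^{\sigma-1}}\norm{\comi y^\ell\partial^\alpha h}_{L^\infty},\qquad b_n(s)=\mathbf 1_{n=0}+|W_n|_s+|\partial_{x,y}W_n|_s.
\]
Since $\ell>1$, the equations give $(n+1)|W_{n+1}|_s\le C\sum_{i+j=n}b_i(s)b_j(s)$. Also $b_{n+1}(s')\le C(s-s')^{-\sigma}|W_{n+1}|_s$. By Lemma \ref{lem:major}, the formal derivatives $u_j=\partial_t^ju|_{t=0}$ satisfy $|u_j|_{1/2}\le\eps B^{j+1}j!^\sigma$ for some $B$.

We now use Borel's theorem in Gevrey classes of order $\sigma>1$ (see \cite{P}). Given $B$, it provides a constant $C$ and functions $\chi_j\in C_c^\infty(-1,1)$ with
\[
\chi_j^{(i)}(0)=\delta_{ij},\qquad|\chi_j^{(i)}|\le C^{i+1}i!^\sigma(2B)^{-j}j!^{-\sigma}.
\]
The function $u^B=\sum_j\chi_j(t)u_j$ has all the required properties.
\end{proof}

\begin{lemma}\label{lem:CK}
Let $\xi=(r,\xi')$, and let $W$ be a smooth solution of
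\[
\partial_rW=\sum_iA_i(\xi,W)\partial_{\xi_i'}W+A(\xi,W).
\]
Suppose that for every $n$ the derivatives of order $n$ of $A_i,A$ at $(\xi_0,W(\xi_0))$, and the $\xi'$-derivatives of order $n$ of $W$ at $\xi_0$, are bounded by $B^{n+1}n!^\sigma$. Then all derivatives of order $n$ of $W$ at $\xi_0$ are bounded by $B_1^{n+1}n!^\sigma$, where $B_1$ depends only on $B$ and the dimensions.
\end{lemma}

\begin{proof}
We may assume $\xi_0=0$ and $W(0)=0$. For a formal power series $h$, let $h^\sharp$ be obtained by taking absolute values of the coefficients and dividing those of degree $n$ by $n!^{\sigma-1}$. Write $\ll$ for coefficientwise domination. We have $j!\,n_1!\cdots n_j!\le(n_1+\dots+n_j)!$ when all $n_i\ge1$, so $(A(\xi,W))^\sharp\ll A^\sharp(\xi,W^\sharp)$, and likewise for $A_i$. Divide the terms of degree $n$ in the equation by $(n+1)!^{\sigma-1}$, and use $n_1!(n_2+1)!\le(n+1)!$ for $n_1+n_2=n$. This gives
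\[
\partial_rW^\sharp\ll\sum_iA_i^\sharp(\xi,W^\sharp)\partial_{\xi_i'}W^\sharp+A^\sharp(\xi,W^\sharp).
\]
The series $A_i^\sharp$, $A^\sharp$ and $W^\sharp|_{r=0}$ have convergent majorants that depend only on $B$ and the dimensions. By induction on the power of $r$, the series $W^\sharp$ is dominated by the solution of the corresponding analytic Cauchy problem. That solution converges by the Cauchy--Kowalewski theorem.
\end{proof}

\end{document}
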